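\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\CJ}[1]{\cJ_{\mathfrak{sl}(2),(#1)}}
\newcommand{\DJo}[1]{\cJ_{\cD_{#1},P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HOMFLY}{\operatorname{HOMFLYPT}}
\newcommand{\Dub}{\operatorname{Dubrovnik}}
\newcommand{\Kauf}{\operatorname{Kauffman}}

\title{Knot polynomial identities from the Kauffman bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morrison, Peters and Snyder found five identities relating colored Jones polynomials
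of knots at roots of unity to the trivial, Jones, HOMFLYPT, Kauffman and $G_2$
invariants. We give a short proof of all five inside the Temperley-Lieb category.
It uses neither the structure theory of the $\cD_{2n}$ planar algebras nor any
classification of tensor categories, and every calculation takes a few lines by hand.
\end{abstract}

\section{Introduction and background}

This paper gives an elementary proof of the following identities, due to Morrison,
Peters and Snyder \cite[Theorems 3.3--3.6 and 3.12]{MPS11}. We write
$\zeta_N=\exp(2\pi i/N)$.

\begin{mainthm}
For every knot $K$,
\begin{align}
\CJ{2}(K)|_{q=\zeta_{12}} &= 2\DJo{4}(K) = 2,
   \tag{Theorem \ref{thm:1}}\\
\CJ{4}(K)|_{q=\zeta_{20}} &= 2\DJo{6}(K) = 2\,\CJ{1}(K)|_{q=\zeta_{10}^{-1}},
   \tag{Theorem \ref{thm:2}}\\
\CJ{6}(K)|_{q=\zeta_{28}} &= 2\DJo{8}(K) \notag\\
   &= 2\HOMFLY(K)(\zeta_7^{5},\,\zeta_{14}^{-1}-\zeta_{14}),
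   \tag{Theorem \ref{thm:3}}\\
\CJ{8}(K)|_{q=\zeta_{36}} &= 2\DJo{10}(K) \notag\\
   &= 2\Dub(K)(\zeta_9,\,\zeta_{18}-\zeta_{18}^{-1}),
   \tag{Theorem \ref{thm:4}}\\
\CJ{12}(K)|_{q=\zeta_{52}} &= 2\DJo{14}(K) = 2\,\cJ_{G_2}(K)|_{q=\pm\zeta_{26}^{23}}.
   \tag{Theorem \ref{thm:6}}
\end{align}
\end{mainthm}

Here $\CJ{k}$ is a colored Jones polynomial, $\DJo{2n}$ is the invariant attached to
the $\cD_{2n}$ planar algebra, and $\cJ_{G_2}$ comes from the $7$-dimensional
representation of $G_2$. The normalizations are those of \cite{MPS11} and are recalled
in \S\ref{sec:conventions}.

The direct proof in \cite{MPS11} starts from the construction of $\cD_{2n}$ and its
simple objects \cite{MPS10}, and from Izumi's fusion rules \cite{Iz}. Most of the work
is in the last identity. It requires two Gram determinants, the values of a bigon and a
triangle (given as roots of sextics), and Kuperberg's classification of graph
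invariants for which trees form bases \cite{Ku}. The other proofs in \cite{MPS11} pass
through equivalences of modular categories. The later classification of small braided
trivalent categories \cite[\S 8]{MPS17} makes it unnecessary to check that trees are
independent, but it rests in turn on a substantial classification of planar trivalent
categories.

Two observations replace all of this.
\begin{itemize}
\item At these roots of unity the colored strand carries a formal involution $S$.
Because $S$ slides through a crossing $\sigma$, the operator $S\otimes S$ is the
commutator of $S\otimes\id$ with $\sigma$, and so can be read off from the eigenvalues
of $\sigma$. The result is a single formula, Proposition \ref{prop:skein}, which
contains the skein relations for all five cases.
\item Once a crossing satisfies the $G_2$ skein relation, faces with two, three, four
and five sides are removed by four Reidemeister moves (Lemma \ref{lem:unique}). We can
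therefore recognize the $G_2$ invariant without evaluating any of these faces.
\end{itemize}

Several ingredients come from earlier work. Our calculus for $S$ is a diagrammatic form
of the de-equivariantization of Brugui\`eres \cite{Br} and M\"uger \cite{Mu}, and is
modelled on the evaluation algorithm of \cite{MPS10}. The reason for the factor $2$ is
the one given in \cite[Theorem 2.5]{MPS11}. Obtaining the HOMFLYPT and Dubrovnik
relations from eigenvalues is standard (see \cite[\S 3.1]{MPS11}), and Berger and
Stassen \cite{BS} obtained the $G_2$ crossing formula by combining an eigenvalue
relation with its rotation. Reducing small faces by Euler's formula is Kuperberg's
method, and the idea of using the braiding to reduce a pentagon is from
\cite[\S 8]{MPS17}. The only results we quote are the standard facts listed in
\S\ref{sec:conventions}. The equivalences of categories and the level-rank duality by
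which \cite{MPS11} goes on to explain the identities are neither used nor reproved here.

In Section \ref{sec:invariants} we define a link invariant $\cJ_m$ for each $m\geq 1$,
show that on knots it is half of a colored Jones polynomial, and find its skein
relations. In Section \ref{sec:identities} we identify $\cJ_m$, on all links, for
$m=1,2,3,4$ and $6$.

\subsection{Background and conventions}\label{sec:conventions}

\paragraph{Diagrams}
Diagrams are read from bottom to top, and $w(D)$ is the writhe of $D$. We write
$\sigma$ for the positive crossing, $E=\cup\circ\cap$ for the cup-cap, and $Y$ for a
trivalent vertex with one leg below and two above. The diagrams $I$ and $H$ have four
endpoints and two trivalent vertices, joined by a vertical and a horizontal edge
respectively. On unoriented diagrams a quarter turn exchanges
\[
\sigma\leftrightarrow\sigma^{-1},\qquad \id\leftrightarrow E,\qquad I\leftrightarrow H .
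\]
Trivalent graphs may have circles as components, and regular isotopy includes passing a
strand over or under a vertex. A \emph{bridge} is an edge whose removal disconnects its
component.

\paragraph{The Temperley-Lieb category}
Fix $m\ge1$ and put
\[
q=\zeta_{8m+4},\qquad \omega=q^2,\qquad\text{so that}\quad \omega^{2m+1}=-1 .
\]
Let $\cC$ be the even part of the semisimplified Temperley-Lieb category, with loop
value $q+q^{-1}$ and Kauffman bracket variable $A=iq^{1/2}$. It is a semisimple ribbon
category whose strands need no orientation. We use the following facts
\cite{KL}, \cite[Chapter XII]{Tu}.
\begin{itemize}
\item The simple objects are the Jones-Wenzl projections $V_j=f^{(2j)}$ for
$0\le j\le 2m$. The object $V_j$ has dimension
$[2j+1]=(q^{2j+1}-q^{-2j-1})/(q-q^{-1})$ and twist $\theta_j=\omega^{j(j+1)}$.
\item For $X=V_m$ and $Z=V_{2m}$, the Clebsch-Gordan rule reads
\[
X\otimes X\cong V_0\oplus V_1\oplus\dots\oplus V_{2m},\qquad
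Z\otimes V_j\cong V_{2m-j}.
\]
\item If $p_j$ is the projection of $X\otimes X$ onto $V_j$, the crossing of two
$X$-strands is
\begin{equation}\label{eq:eigenvalues}
\sigma=\sum_{j=0}^{2m}\lambda_jp_j,\qquad
\lambda_j=(-1)^j\omega^{j(j+1)/2-m(m+1)} .
\end{equation}
\item The usual trivalent vertex $Y\colon X\to X\otimes X$ is rotationally invariant.
We have $p_0=E/\dim X$, and $p_m$ is a nonzero multiple of $I$.
\end{itemize}
We abbreviate $\theta=\theta_m$ and $d=\frac12\dim X$. Then $d>0$, and
\begin{equation}\label{eq:d}
d^{-1}=2\sin\frac{\pi}{4m+2}=\omega^m+\omega^{-m}.
\end{equation}

\paragraph{The colored Jones and $\cD_{2n}$ invariants}
At this value of $q$, the colored Jones polynomial $\CJ{2m}(K)$ is $\theta^{-w(D)}$
times the value of a diagram $D$ of $K$ labelled by $X$, that is, of the $2m$-cable of
$D$ with $f^{(2m)}$ inserted. The planar algebra $\cD_{2m+2}$ is generated by a box with
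$4m$ legs, which is killed by joining any two adjacent legs. The invariant
$\DJo{2m+2}(K)$ is defined in the same way as $\CJ{2m}(K)$, with $f^{(2m)}$ replaced by
the average of $f^{(2m)}$ and the box.

\paragraph{The HOMFLYPT, Jones and Dubrovnik polynomials}
The polynomial $\HOMFLY(a,z)$ is the unique invariant $J$ of oriented links which
satisfies
\begin{equation}\label{eq:homfly}
aJ(L_+)-a^{-1}J(L_-)=zJ(L_0)
\end{equation}
and has value $(a-a^{-1})/z$ on the unknot \cite{HOMFLY,PT}. The Jones polynomial
$\CJ{1}$ is $\HOMFLY(q^2,q-q^{-1})$.

There is a unique regular isotopy invariant of unoriented link diagrams for which
\begin{equation}\label{eq:dubrovnik}
\sigma-\sigma^{-1}=z(\id-E),
\end{equation}
positive and negative kinks contribute $a^{\pm1}$, and the circle has value
$(a-a^{-1})/z+1$ \cite{Ka}. Multiplying it by $a^{-w}$ gives $\Dub(a,z)$.

\paragraph{The $G_2$ invariant}
Let $t$ be the square of the quantum parameter of $G_2$. Kuperberg \cite{Ku} describes
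the Reshetikhin-Turaev invariant of the $7$-dimensional representation as a regular
isotopy invariant $\langle\,\cdot\,\rangle_{G_2}$ of trivalent graph diagrams, defined
for $t\neq0,-1$. It is $1$ on the empty diagram. It is $0$ on a crossingless graph with
a bridge, because the representation has no invariant vector. It satisfies
\begin{equation}\label{eq:G2crossing}
(1+t)\,\sigma=I+tH+t^{-1}E+t^2\,\id ,
\end{equation}
and a circle, a bigon and a triangle are removed at the cost of the factors
\begin{gather*}
\delta=t^5+t^4+t+1+t^{-1}+t^{-4}+t^{-5},\\
b=-(t^3+t^2+t+t^{-1}+t^{-2}+t^{-3}),\qquad c=t^2+1+t^{-2}.
\end{gather*}
We will not need his rules for squares and pentagons. Applied to $\cup$ and to $Y$, the
right side of \eqref{eq:G2crossing} gives the scalars $t^2+t^{-1}\delta+tb=(1+t)t^{-6}$
and $t^2+b+tc=-(1+t)t^{-3}$. Hence
\begin{equation}\label{eq:G2small}
\bigcirc=\delta,\qquad \sigma\circ\cup=t^{-6}\,\cup,\qquad \sigma Y=-t^{-3}\,Y .
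\end{equation}
The link invariant is $\cJ_{G_2}=t^{-6w}\langle\,\cdot\,\rangle_{G_2}$.

\section{Link invariants from dotted diagrams}\label{sec:invariants}

\subsection{Dots}

Replacing $j$ by $2m-j$ increases $j(j+1)/2$ by $(m-j)(2m+1)$. Therefore
\begin{equation}\label{eq:symmetry}
\theta_{2m-j}=\theta_j,\qquad \lambda_{2m-j}=(-1)^{m-j}\lambda_j .
\end{equation}
The first of these equations makes $Z$-strands almost invisible (compare
\cite[\S 2.3]{MPS10}).

\begin{lem}\label{lem:Z}
The value of a diagram in $\cC$ is unchanged by changing the framing of a $Z$-strand,
by switching a crossing which involves a $Z$-strand, or by replacing two parallel
$Z$-strands with a cup-cap.
\end{lem}
\begin{proof}
The twist of $Z$ is $\theta_{2m}=\theta_0=1$. The double braiding on
$Z\otimes V_j\cong V_{2m-j}$ is $\theta_{2m-j}/(\theta_{2m}\theta_j)=1$. Finally,
$Z\otimes Z$ is simple, so the identity and the cup-cap on it are proportional. Both
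have trace $1$, since $\dim Z=[4m+1]=1$.
\end{proof}

Choose an isomorphism $\phi\colon X\to Z\otimes X$. The cap $Z\otimes Z\to V_0$ is also
an isomorphism, so $(\cap\otimes\id)(\id\otimes\phi)\phi$ is a nonzero scalar. Rescale
$\phi$ to make this scalar $1$, so that
\begin{equation}\label{eq:phi}
(\cap\otimes\id)(\id\otimes\phi)=\phi^{-1}.
\end{equation}

\begin{defn}
A \emph{dot} on an $X$-strand is a coupon labelled $\phi$, pointing in a specified
direction along the strand, with its $Z$-strand left loose. A closed diagram with an odd
number of dots has value $0$. A closed diagram with an even number of dots is evaluated
in $\cC$ after the loose ends have been joined in pairs by $Z$-strands.
\end{defn}

The value does not depend on how the ends are joined. Indeed, two choices with the same
pairing differ by isotopy and the first two moves of Lemma \ref{lem:Z}. To exchange
partners between two pairs, bring the two strands side by side, in the appropriate
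relative direction, and use the third move.

A \emph{relation} between linear combinations of dotted diagrams means that the two sides
have the same value in every closure, where the closure may contain further dots.
Relations can be composed, tensored and rotated, and they include all equalities in
$\cC$. Write $S$ for an upward dot on a vertical strand, and put $S_1=S\otimes\id$ and
$S_2=\id\otimes S$.

\begin{lem}\label{lem:dots}
A dot slides along its strand, through crossings of either sign. Moreover,
\[
S^2=\id,\qquad S_1p_jS_1=p_{2m-j},\qquad S_1S_2=\sum_{j=0}^{2m}(-1)^{m-j}p_j .
\]
\end{lem}
\begin{proof}
Each claim preserves the parity of the number of dots, so we may assume that the total
number is even. Sliding a dot is an isotopy which drags a $Z$-strand along, and the
route of that strand is immaterial.

For the first two relations, join the two displayed dots to each other by a $Z$-strand
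running up the left side. By \eqref{eq:phi}, $S^2$ becomes $\phi^{-1}\phi$, and
$S_1p_jS_1$ becomes
\[
(\phi\otimes\id)^{-1}(\id_Z\otimes p_j)(\phi\otimes\id).
\]
This is an idempotent on $X\otimes X$ whose image is isomorphic to
$Z\otimes V_j\cong V_{2m-j}$. Since $X\otimes X$ is multiplicity free, it is $p_{2m-j}$.

Sliding a dot through a crossing gives $S_2=\sigma S_1\sigma^{-1}$. Thus
\[
S_1S_2=(S_1\sigma S_1)\,\sigma^{-1}=\sum_j\lambda_{2m-j}\lambda_j^{-1}\,p_j ,
\]
and the last relation follows from \eqref{eq:symmetry}.
\end{proof}

\subsection{The invariants and their skein relations}

By Lemma \ref{lem:dots}, $P=\frac12(\id+S)$ is an idempotent which slides along strands.
Given an oriented link diagram $D$, label it by $X$, insert $P$ on each component in the
direction of the orientation, and call the value $\langle D\rangle$. Inserting further
copies of $P$ in the same direction changes nothing. This is an invariant of framed
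links with twist factor $\theta$, so
\[
\cJ_m(L)=\theta^{-w(D)}\langle D\rangle
\]
is an invariant of oriented links. A circle with one dot is a morphism $V_0\to Z$ and so
vanishes. A disjoint circle therefore multiplies $\langle D\rangle$ by $d$.

\begin{thm}\label{thm:half}
For every knot $K$,
\[
\CJ{2m}(K)|_{q=\zeta_{8m+4}}=2\DJo{2m+2}(K)=2\cJ_m(K).
\]
\end{thm}
\begin{proof}
A knot carries a single $P$. The term without a dot is half the colored Jones
polynomial, and the term with one dot is zero. Likewise, in $\DJo{2m+2}(K)$ the term
without the box is half the colored Jones polynomial. The other term vanishes, because
every resolution of the crossings joins the legs of the box by disjoint arcs, one of
which caps off two adjacent legs.
\end{proof}

Any two-strand piece of a diagram may be placed between two copies of $\Pi=P\otimes P$.
The next formula is thus a source of skein relations for $\langle\,\cdot\,\rangle$.

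\begin{prop}\label{prop:skein}
For every Laurent polynomial $F$,
\[
\Pi F(\sigma)\Pi=F(\lambda_m)\,\Pi p_m\Pi
 +2\sum_{\substack{0\le j<m\\ j\equiv m\ (\mathrm{mod}\ 2)}}F(\lambda_j)\,\Pi p_j\Pi .
\]
\end{prop}
\begin{proof}
We have $F(\sigma)=\sum_jF(\lambda_j)p_j$, and $\Pi$ absorbs $S_1$ and $S_2$ on either
side. The formula for $S_1S_2$ gives $\Pi p_j=(-1)^{m-j}\Pi p_j$, so the terms with
$m-j$ odd vanish. When $m-j$ is even, the terms indexed by $j$ and $2m-j$ are equal,
because $\lambda_{2m-j}=\lambda_j$ and
$\Pi p_{2m-j}\Pi=\Pi S_1p_jS_1\Pi=\Pi p_j\Pi$.
\end{proof}

\subsection{Trivalent graphs}

\begin{lem}\label{lem:even}
If $m$ is even, then the direction of a dot is immaterial, and a dot can be moved from
any leg of a trivalent vertex to any other.
\end{lem}
\begin{proof}
By Lemma \ref{lem:dots}, $S_1S_2$ acts as $1$ on the summands $V_0$ and $V_m$, so it
fixes $\cup$ and $Y$. Multiplying by $S_1$ gives $S_2\circ\cup=S_1\circ\cup$ and
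$S_2Y=S_1Y$. The two dots in the first equation point in opposite directions along the
arc. The second equation and its rotations prove the other claim.
\end{proof}

For even $m$ we can therefore define $\langle D\rangle$ for any unoriented trivalent
graph diagram $D$. Label the edges by $X$ and the vertices by $Y$, and insert at least
one $P$ on each component of the graph; the number and position of these do not matter.
The result is a regular isotopy invariant.

It vanishes on a crossingless graph with a bridge. To see this, take a disc whose
boundary meets the graph in just one point, on the bridge. Expand the copies of $P$, and
pair up the dots inside the disc as far as possible. The disc then contains a morphism
from $V_0$ to $X$ or to $Z\otimes X\cong X$, and this is zero.

From now on we leave the copies of $P$ implicit.

\section{Knot polynomial identities}\label{sec:identities}

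By Theorem \ref{thm:half}, the Main Theorem follows from the five theorems of this
section. In each of them $L$ is an arbitrary oriented link.

Here are the twists and the eigenvalues which occur in Proposition \ref{prop:skein}.
They come from \eqref{eq:eigenvalues} and $\omega^{2m+1}=-1$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|llll}
m&\omega&\theta&\multicolumn{4}{c}{\text{eigenvalues}}\\ \hline
1&\zeta_6   &\omega^2    &\lambda_1=\omega^2\\
2&\zeta_{10}&\omega^6    &\lambda_2=\omega^{-3}&\lambda_0=\omega^{-6}\\
3&\zeta_{14}&\omega^{-2} &\lambda_3=\omega&\lambda_1=-\omega^3\\
4&\zeta_{18}&\omega^2    &\lambda_4=-\omega^{-1}&\lambda_2=\omega&\lambda_0=\omega^{-2}\\
6&\zeta_{26}&\omega^{-10}&\lambda_6=\omega^5&\lambda_4=\omega^{-6}&\lambda_2=-1
   &\lambda_0=\omega^{10}
\end{array}
\]

\subsection{Identities for $m=1,2,3$ and $4$}

\begin{thm}\label{thm:1}
$\cJ_1(L)=1$.
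\end{thm}

\begin{thm}\label{thm:2}
$\cJ_2(L)=\CJ{1}(L)|_{q=\zeta_{10}^{-1}}$.
\end{thm}

\begin{thm}\label{thm:3}
$\cJ_3(L)=\HOMFLY(L)(\zeta_7^5,\,\zeta_{14}^{-1}-\zeta_{14})$.
\end{thm}

\begin{thm}\label{thm:4}
$\cJ_4(L)=\Dub(L)(\zeta_9,\,\zeta_{18}-\zeta_{18}^{-1})$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}]
Put $z=\omega^{-1}-\omega$. For $m=1,2,3$ put $a=\omega^{-1},\omega^{-2},\omega^{-4}$
respectively, so that $a\theta^{-1}=\omega^{-3},\omega^{2},\omega^{-2}$. For each
eigenvalue $\lambda_j$ in the corresponding row of the table, $a\theta^{-1}\lambda_j$ is
$\omega^{-1}$ or $-\omega$. So
\[
F(x)=a\theta^{-1}x-a^{-1}\theta x^{-1}-z
\]
vanishes at all of them, and Proposition \ref{prop:skein} gives $F(\sigma)=0$. After the
writhe correction, this is \eqref{eq:homfly} for $\cJ_m$. Applying it to a one-crossing
diagram of the unknot gives $(a-a^{-1})d=zd^2$, so the unknot has value
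$d=(a-a^{-1})/z$. Hence $\cJ_m=\HOMFLY(a,z)$.

For $m=1$ we have $a-a^{-1}=z$, and this specialization is the constant $1$. For $m=2$
it is the Jones polynomial at $\omega^{-1}=\zeta_{10}^{-1}$. For $m=3$ we have
$a=\zeta_{14}^{-4}=\zeta_7^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Put $a=\theta=\zeta_9$ and $z=\omega-\omega^{-1}$. The polynomial $F(x)=x-x^{-1}-z$
vanishes at $\lambda_4$ and $\lambda_2$, so Proposition \ref{prop:skein} gives
\[
\sigma-\sigma^{-1}=z\,\id+yE
\]
for some scalar $y$. By Lemma \ref{lem:even} this is a relation between unoriented
diagrams. Adding it to its quarter turn gives $(y+z)(\id+E)=0$, and closing up gives
$(y+z)(d^2+d)=0$. So $y=-z$, and \eqref{eq:dubrovnik} holds. Closing up
\eqref{eq:dubrovnik} gives $(a-a^{-1})d=z(d^2-d)$, so the circle also has the required
value.
\end{proof}

\begin{rem}
Relation \eqref{eq:homfly} is unchanged by $(a,z)\mapsto(-a,-z)$, which gives the other
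form of Theorem \ref{thm:3} recorded in \cite[Theorem 3.5]{MPS11}.

Theorem \ref{thm:4} has the form of \cite[Theorem 3.6]{MPS11}. The introduction of that
paper restates it with the Kauffman polynomial at
$(-ia,iz)=(\zeta_{36}^{31},\,\zeta_{36}^{25}+\zeta_{36}^{11})$. In the normalization
used there, Lickorish's formula \cite[p.~466]{Ka} reads
$\Dub(K)(a,z)=-\Kauf(K)(-ia,iz)$ for knots. The restatement therefore needs a minus
sign, as one can see already on the unknot.
\end{rem}

\subsection{Recognizing the $G_2$ invariant}

The crossing formula \eqref{eq:G2crossing} reduces a link to planar graphs. We now show
that, together with isotopy invariance, it also evaluates those graphs.

\begin{lem}\label{lem:unique}
Let $t\ne0,-1$. Suppose that a regular isotopy invariant of trivalent graph diagrams
satisfies \eqref{eq:G2crossing} and \eqref{eq:G2small}, vanishes on crossingless graphs
with a bridge, and is $1$ on the empty diagram. Then it equals
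$\langle\,\cdot\,\rangle_{G_2}$.
\end{lem}
\begin{proof}
Let $\Phi$ be the difference of the two invariants. It satisfies the same linear
conditions, and it vanishes on the empty diagram. In particular it obeys the four moves
below, where $k$ is the number of endpoints. Beside each move we have written a $k$-gon
with $k$ legs.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
k&\text{move}&k\text{-gon}\\ \hline
2&\sigma\circ\cup=t^{-6}\,\cup&H\circ\cup\\
3&\sigma Y=-t^{-3}\,Y&HY\\
4&\sigma\sigma^{-1}=\id&HH\\
5&(\id\otimes\sigma)(\sigma\otimes\id)(\id\otimes Y)=(Y\otimes\id)\sigma
 &(\id\otimes H)(I\otimes\id)(\id\otimes Y)
\end{array}
\]
Expand every crossing in a move by \eqref{eq:G2crossing} or its quarter turn. All terms
on the right have fewer than $k$ vertices, and so do the terms on the left which use
$\id$ or $E$. In the remaining terms each crossing on the left has become $I$ or $H$.
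These terms are connected, have $k$ vertices, and have nonzero coefficients.

The left side of each move encloses one face. At each of its crossings, exactly one of
$I$ and $H$ adds a side to that face. Making this choice at every crossing produces the
$k$-gon, and any other choice produces a face with fewer sides. We conclude:
\begin{itemize}
\item[$(*)$] For $2\le k\le5$, the $k$-gon is a linear combination of crossingless
diagrams with fewer than $k$ vertices, and of connected crossingless diagrams with $k$
vertices which contain a polygonal face with fewer than $k$ sides.
\end{itemize}

Suppose that $\Phi\neq0$. By \eqref{eq:G2crossing}, $\Phi$ is nonzero on some
crossingless graph. Call such a graph \emph{minimal} if it has as few vertices as
possible and, subject to that, as few components as possible.

A minimal graph is nonempty and has no bridge. Consider an innermost component. It is not
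a circle, since we could remove that by \eqref{eq:G2small}. Euler's formula for this
component gives $\sum_f(6-k_f)=12$, where the face $f$ has $k_f$ sides. The unbounded
face contributes at most $5$, so some bounded face has at most five sides. In a trivalent
graph without bridges, this face is an embedded polygon with at least two sides.

Now choose a minimal graph $\Gamma$ together with a $k$-gonal face, with $k$ as small as
possible. Then $2\le k\le5$. Apply $(*)$ to this face. Each resulting graph either has
fewer vertices than $\Gamma$, or has the same numbers of vertices and components and a
smaller polygonal face. So $\Phi$ vanishes on all of them, and $\Phi(\Gamma)=0$. This is
a contradiction.
\end{proof}

\begin{thm}\label{thm:6}
$\cJ_6(L)=\cJ_{G_2}(L)|_{q=\pm\zeta_{26}^{23}}$.
\end{thm}
\begin{proof}
Let $t=(\pm\zeta_{26}^{23})^2=\omega^{-6}$, a primitive $13$th root of unity. The last
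row of the table of eigenvalues and \eqref{eq:d} become
\[
\theta=t^6,\quad \lambda_6=-t^{-3},\quad \lambda_4=t,\quad \lambda_2=-1,\quad
\lambda_0=t^{-6},\quad d^{-1}=t+t^{-1}.
\]
We check that $\langle\,\cdot\,\rangle$ satisfies the hypotheses of Lemma
\ref{lem:unique}. It is $1$ on the empty diagram, and we have dealt with bridges. Since
$(t+t^{-1})\delta=1+\sum_{r=-6}^{6}t^r=1$, the circle has value $d=\delta$. The other
two relations in \eqref{eq:G2small} are the values of $\lambda_0$ and $\lambda_6$.

It remains to prove \eqref{eq:G2crossing}. Take
\[
F(x)=(x+1)(1-tx^{-1})=x-tx^{-1}+1-t .
\]
This vanishes at $\lambda_2$ and $\lambda_4$. Since $t$ has order $13$,
\[
F(\lambda_0)=(1+t^7)(1-t^7)=1-t,\qquad F(\lambda_6)=(1-t^{-3})(1+t^4)\neq0 .
\]
Rescale the trivalent vertex so that $F(\lambda_6)p_6=(1-t)I$. This affects neither the
values of links nor the conditions already checked. As $2p_0=d^{-1}E$, Proposition
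\ref{prop:skein} and its quarter turn read
\begin{align*}
\sigma-t\sigma^{-1}&=(1-t)\bigl(I+(t+t^{-1})E-\id\bigr),\\
\sigma^{-1}-t\sigma&=(1-t)\bigl(H+(t+t^{-1})\,\id-E\bigr).
\end{align*}
Add $t$ times the second equation to the first, and divide by $1-t$. The result is
\[
(1+t)\,\sigma=I+tH+t^{-1}E+t^2\,\id ,
\]
which is \eqref{eq:G2crossing}. By Lemma \ref{lem:unique},
$\langle\,\cdot\,\rangle=\langle\,\cdot\,\rangle_{G_2}$. The writhe corrections agree
because $\theta=t^6$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{rem}
The value of the triangle, which is an input to the proof in \cite[\S 3.3]{MPS11}, is
here a consequence. Its ratio to the bigon does not depend on the scale of the vertex, so
it equals $c/b\approx-0.39082$ at $t=\zeta_{13}^{-3}$. This agrees with the values
$-0.00142366$ and $0.00364276$ computed there.
\end{rem}

\end{document}
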